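\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}[thm]{Axiom}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\ensuremath{\mathsf{X}}}
\newcommand{\ACX}{\textsf{AC(X)}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\can}{\mathtt{can}}
\newcommand{\canX}{\mathtt{can}_{\X}}
\newcommand{\solve}{\mathtt{solve}}
\newcommand{\headcp}{\mathtt{headCP}}
\newcommand{\pure}[1]{[\![#1]\!]}
\newcommand{\conf}[2]{\langle\,#1\mid #2\,\rangle}
\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\nf}[1]{#1{\downarrow}}
\newcommand{\inr}[1]{\textbf{#1}}

\title{A Short Correctness Proof for\\
Ground AC Completion Modulo Shostak Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

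\begin{document}
\maketitle

\begin{abstract}
The \ACX{} algorithm of Conchon, Contejean and Iguernelala decides
ground word problems that mix associative-commutative symbols,
uninterpreted symbols and the symbols of a Shostak theory \X. Its
published correctness proof obtains completeness by normalizing
equational proofs, and termination by following the shape of all the
generated terms. In this paper, we derive both properties from a single
confluence argument, which is a direct induction on terms. Applied to the
rules generated by a run, it gives completeness. Applied to an auxiliary
system built from finitely many of these rules, it reduces termination to
Dickson's lemma. The algorithm, the orderings and the strategies are those
of the original theorem.
\end{abstract}

\section{Introduction}

Proof obligations often combine uninterpreted functions, a built-in theory
such as linear arithmetic, and operators $u$ that are associative and
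commutative (AC). A small instance is the assertion
\[
u(a,b)-b\approx 1 ~\wedge~ u(a,c)\approx c
\quad\vdash\quad u(b+1,c)\approx u(b,c).
\]
Arithmetic turns the first hypothesis into $u(a,b)\approx b+1$, and both
sides of the goal are then equal to $u(a,u(b,c))$ modulo AC.

Conchon, Contejean and Iguernelala~\cite{cci} decide such problems with an
algorithm called \ACX{}, which equips ground AC-completion with the
canonizer and the solver of a Shostak theory \X~\cite{shostak}. Their main
theorem~\cite[Theorem~5.1]{cci} says that it is sound, complete and
terminating under every strongly fair strategy. Their proof, the only one
we know of, has two long parts. For completeness, equational proofs are
measured by multisets of $5$-tuples, following~\cite{bdh}, and eight
lemmas serve to exclude unwanted patterns from minimal proofs. For
termination, four families of terms are tracked along the run, and the set
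of all generated rules is shown to be finitely branching.

In this paper, we prove the same theorem with no ordering on proofs and no
such tracking of terms. Three observations make this possible.
\begin{enumerate}[(1)]
\item If the canonizer is read as rewriting one \X-layer at a time, then
  all the peaks at a term with a root in \X{} are closed at once, by
  normalizing its aliens.
\item If the rules deleted during a run are kept, then every equation of
  the run is joinable, and no bound on the size of its proof has to be
  maintained.
\item Finitely many persistent rules suffice to prove the input. Adding
  to them \emph{all} valid flat rules over their subterms gives a system
  whose critical pairs are joinable by construction. Hence all persistent
  left-hand sides are flat over one finite set of terms.
\end{enumerate}
The core of the proof is Lemma~\ref{lem:key}, which we use twice. We take
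from~\cite{cci} only definitions and hypotheses. Apart from elementary
equational logic, the one result that we quote is Dickson's lemma.

Several ingredients come from earlier work. Our induction is the usual
proof of Newman's lemma~\cite{bn}. Huet~\cite{huet} proved Knuth--Bendix
completion correct by inductive reasoning on the set of all generated
rules, and Hirokawa \textit{et al.}~\cite{hmsw} replaced proof orderings
by local inductions for several completion procedures without built-in
theories. Our redundant rules are a simple variant of the redundancy of
Bachmair and Ganzinger~\cite{bg}. The global canonizer is already viewed
as a rewriting system in~\cite{cci}, and canonization of one layer at a
time is studied by Krsti\'c and Conchon~\cite{kc}. Ganzinger \textit{et
al.}~\cite{ghw} observed that superposition modulo a Shostak theory can do
without coherence pairs.

The treatment of AC overlaps and the use of Dickson's lemma are classical
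for commutative semigroups~\cite{bl}. Finite convergent systems for ground
AC theories are due to Narendran and Rusinowitch~\cite{nr} and to
March\'e~\cite{marche}. Like~\cite{marche,cci}, we get termination from
the finiteness of the limit system. Flat rules are the basis of the AC
congruence closure algorithms of Bachmair \textit{et al.}~\cite{btv} and
Kapur~\cite{kapur}. Kapur's proofs are simple, but they concern different
algorithms, which extend the signature and do not take a Shostak theory as
a parameter. Here, flat rules occur only inside the proof. We have not
seen argument~(3) elsewhere.

\textit{Outline.} Sections~\ref{sec:ac}, \ref{sec:shostak}
and~\ref{sec:acx} describe the setting of~\cite{cci}: rewriting modulo AC,
Shostak theories, and the algorithm. Section~\ref{sec:correctness} states
and proves the theorem, and Section~\ref{sec:conclusion} concludes.

\section{Ground Rewriting Modulo AC}
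\label{sec:ac}

In this section, we fix our notations and collect some elementary facts
about flattened terms.

The signature $\Sigma=\Sigma_{AC}\uplus\Sigma_{\CE}\uplus\Sigma_{\X}$
consists of binary AC symbols, uninterpreted symbols and the symbols of
\X. It contains at least one constant. We write $=_E$ for the equational
theory generated by a set $E$ of equations. On ground terms, this is the
least congruence containing the ground instances of $E$. The set $E$ is
\emph{inconsistent} if $=_E$ identifies all terms, that is, if no model of
$E$ has two distinct elements.

\paragraph{Flattened terms.}
\emph{Ground terms that are equal modulo AC are identified throughout.}
The \emph{arguments} of a term with an AC root $u$ are those of its
flattened form: they make up a multiset, and none of them has root $u$.
When $u$ is understood, we write $s\cdot t$ for $u(s,t)$. For this product,
the ground terms form the free commutative semigroup on the terms whose
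root is not $u$. Cofactors and greatest common divisors may be the empty
product $\varepsilon$.

A term $t$ \emph{contains} $s$, and $s$ is a \emph{subterm} of $t$, if
$t=C[s]$ for a ground context $C$. Thus $a\cdot b\cdot c$ contains
$a\cdot c$. A ground rule $l\to r$ rewrites $C[l]$ to $C[r]$. This is the
rewriting modulo AC of~\cite[Definition~2.1]{cci}, read on AC-classes. A
step from a term $t$ with root $f$ is of one of two kinds:
\begin{itemize}
\item an \emph{inner} step rewrites one argument of $t$;
\item a \emph{root} step rewrites $t=l\cdot w$ to $r\cdot w$, where $l$
  has root $f$, and $w=\varepsilon$ unless $f$ is AC.
\end{itemize}

Let $l\to r$ and $l'\to r'$ be rules whose left-hand sides have the same
AC root. If $l=m\cdot v$ and $l'=m\cdot v'$, where $m,v,v'$ are nonempty
and $m$ has maximal size, then $r\cdot v'\approx r'\cdot v$ is a
\emph{critical pair}. Its sides are one-step reducts of
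$m\cdot v\cdot v'$. If neither of $l,l'$ contains the other, then $m$ is
their greatest common divisor. The set of critical pairs of $R$ is written
$\headcp(R)$.

\paragraph{The ordering.}
We fix a total ground AC-reduction ordering, that is, a well-ordering
$\prec$ of the ground terms such that $s\preceq t$ implies
$C[s]\preceq C[t]$. Since multiset union is cancellative, $C[s]=C[t]$
implies $s=t$, so contexts preserve $\prec$ too. A proper subterm $s$ of
$C[s]$ is smaller than $C[s]$, as otherwise
$s\succ C[s]\succ C[C[s]]\succ\cdots$. Rules are well-ordered
lexicographically: $g\to d$ is \emph{smaller} than $l\to r$ if $g\prec l$,
or if $g=l$ and $d\prec r$.

\section{Shostak Theories and Canonization}
\label{sec:shostak}

In this section, we state the hypotheses on \X{} and express its canonizer
by rewriting rules. As in~\cite{cci}, \X{} is treated as a set of
equations.

A \emph{pure} term is built from $\Sigma_{\X}$ and variables. The
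\emph{aliens} of a ground term $t$ are its outermost subterms with a root
outside $\Sigma_{\X}$. Each ground term with such a root is named by a
variable of its own, and $\rho$ maps the variable back to the term.
Replacing the aliens of $t$ by their names gives a pure term $\pure{t}$
with $\pure{t}\rho=t$.

\paragraph{The canonizer.}
The function $\canX$ on pure terms has the standard
properties~\cite{shostak,kc}: $\canX(p)=_{\X}p$; if $p=_{\X}q$ then
$\canX(p)=\canX(q)$; it introduces no variable; and it fixes all variables
and all subterms of its results. In particular, \X{} is consistent. For a
ground term $t$, we put $\canX(t)=\canX(\pure{t})\rho$, which is $t$ itself
when the root of $t$ is outside $\Sigma_{\X}$. For pure terms $p,q$ and a
ground substitution $\theta$, we have
\begin{equation}\label{eq:inst}
p=_{\X}q \quad\Longrightarrow\quad \canX(p\theta)=\canX(q\theta),
\end{equation}
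because $\pure{p\theta}\approx\pure{q\theta}$ is an instance of
$p\approx q$. The \emph{global canonizer} is given by\footnote{In
\cite{cci}, $\can$ also sorts the arguments of AC symbols. This selects one
representative in each AC-class, so AC-equal canonical terms are
syntactically equal there. We name a class by the variable of that
representative.}
\[
\can(f(t_1,\ldots,t_n))=\canX\bigl(f(\can(t_1),\ldots,\can(t_n))\bigr)
\qquad(f\in\Sigma),
\]
and $t$ is \emph{canonical} if $\can(t)=t$.

\paragraph{The solver.}
On the equation $\pure{s}\approx\pure{t}$, the solver of \X{} either
reports an inconsistency or returns an equivalent substitution
$\sigma=\{x_i\mapsto p_i\}$. Accordingly, $\solve(s,t)$ is either $\bot$
or the finite set of ground rules $x_i\rho\to p_i\rho$. We use the
following properties.
\begin{enumerate}[(S1)]
\item If $\solve(s,t)=\bot$, then $\{s\approx t\}\cup AC\cup\X$ is
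  inconsistent.
\item Otherwise $\pure{s}\sigma=_{\X}\pure{t}\sigma$. Moreover, for each
  rule $l\to r$ of $\solve(s,t)$, the term $l$ is an alien of $s$ or $t$,
  and $l=_{s\approx t,AC,\X}r$.
\end{enumerate}
The compatibility with the ordering required in~\cite[Axiom~3.2]{cci}
reads as follows on ground terms.

\begin{axiom}\label{ax:order}
We have $\canX(t)\preceq t$ for every ground term $t$, and $r\prec l$ for
every rule $l\to r$ returned by $\solve$.
\end{axiom}

We shall replace the canonizer by the set of ground rules
\[
R_{\X}=\{\,t\to\canX(t)\mid t\neq\canX(t)\,\}.
\]
These rules are decreasing, and their left-hand sides have roots in
$\Sigma_{\X}$. By~\eqref{eq:inst}, they join the two sides of every ground
instance of an equation of \X.

\begin{lem}\label{lem:can}
For every ground term $t$, the term $\can(t)$ is an $R_{\X}$-normal form
of $t$.
\end{lem}
\begin{proof}
By induction, $t=f(t_1,\ldots,t_n)$ rewrites to
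$t'=f(\can(t_1),\ldots,\can(t_n))$, where each $\can(t_i)$ is irreducible.
At most one more step gives $\can(t)=\canX(t')$. If
$f\notin\Sigma_{\X}$, this is $t'$, which is irreducible. Otherwise, the
aliens of $\can(t)$ are among those of the $\can(t_i)$, hence irreducible,
and no rule applies above them because $\canX$ fixes the subterms of its
results.
\end{proof}

The canonical terms are therefore the $R_{\X}$-irreducible ones. In
particular, their subterms are canonical, and so is every term with
canonical arguments and a root outside $\Sigma_{\X}$.

\section{The \ACX{} Algorithm}
\label{sec:acx}

In this section, we recall the algorithm of~\cite{cci} and run it on our
example.

\emph{Canonized rewriting} is defined by $C[l]\rsa_R\can(C[r])$ for
$l\to r\in R$. By Lemma~\ref{lem:can}, such a step is an $R$-step followed
by $R_{\X}$-steps. The algorithm applies the inference rules of
Figure~\ref{fig:acx} to a configuration $\conf{E}{R}$ made of unordered
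equations and of rules, starting from $\conf{E_0}{\emptyset}$. As
in~\cite{cci}, all stored terms, including the input and the results of
the solver, are kept in canonical form.

It is understood that \inr{Deduce} does not add the same pair twice while
$R$ is unchanged, since it could otherwise be repeated forever. This
convention is also used in~\cite{cci}, whose termination measure counts
the critical pairs that are still to be generated.

\begin{figure}[htbp]
\centering
\fbox{\small$
\renewcommand{\arraystretch}{1.45}
\begin{array}{llll}
\inr{Trivial} & \conf{E\uplus\{s\approx t\}}{R}
  & \vdash~\conf{E}{R} & s=t\\
\inr{Bottom} & \conf{E\uplus\{s\approx t\}}{R}
  & \vdash~\bot & \solve(s,t)=\bot\\
\inr{Orient} & \conf{E\uplus\{s\approx t\}}{R}
  & \vdash~\conf{E}{R\cup\solve(s,t)} & \solve(s,t)\neq\bot\\
\inr{Simplify} & \conf{E\uplus\{s\approx t\}}{R}
  & \vdash~\conf{E\cup\{s'\approx t\}}{R} & s\rsa_R s'\\
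\inr{Compose} & \conf{E}{R\uplus\{l\to r\}}
  & \vdash~\conf{E}{R\cup\{l\to r'\}} & r\rsa_R r'\\
\inr{Collapse} & \conf{E}{R\uplus\{l\to r\}}
  & \vdash~\conf{E\cup\{l'\approx r\}}{R}
  & l\rsa_R l' \text{ by a rule}\\[-1.5mm]
 & & & \text{smaller than } l\to r\\
\inr{Deduce} & \conf{E}{R}
  & \vdash~\conf{E\cup\{s\approx t\}}{R} & s\approx t\in\headcp(R)
\end{array}$}
\caption{The inference rules of \ACX{}.}
\label{fig:acx}
\end{figure}

\paragraph{Example.}
Let \X{} be linear arithmetic. On the hypotheses of the introduction,
\inr{Orient} produces $a\cdot b\to b+1$ and $a\cdot c\to c$. Their critical
pair is oriented into $(b+1)\cdot c\to b\cdot c$. The last two rules give
the pair $(b+1)\cdot c\approx a\cdot b\cdot c$, both sides of which
simplify to $b\cdot c$. The run stops with these three rules, and the
third one proves the goal.

\section{Correctness}
\label{sec:correctness}

In this section, we prove Theorem~5.1 of~\cite{cci}. A run is
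\emph{strongly fair} if it postpones no applicable inference forever, and
applies \inr{Orient} only to equations that the current rules cannot
rewrite.

\begin{thm}\label{thm:main}
Let $E_0$ be a finite set of ground equations. Every strongly fair run of
\ACX{} on $E_0$ is finite. It ends in $\bot$ if and only if
$E_0\cup AC\cup\X$ is inconsistent. Otherwise, it ends in a configuration
$\conf{\emptyset}{R}$ such that, for all ground terms $s$ and $t$,
\[
s=_{E_0,AC,\X}t \iff \mathrm{nf}_R(\can(s))=\mathrm{nf}_R(\can(t)),
\]
where $\mathrm{nf}_R$ gives the unique $\rsa_R$-normal form of a canonical
term.
\end{thm}

We fix a strongly fair run, finite or not, with configurations
$\conf{E_n}{R_n}$. Let $E_\infty=\bigcup_nE_n$ and
$R_\infty=\bigcup_nR_n$. An equation or a rule is \emph{persistent} if it
belongs to all configurations from some point on, and $R_\omega$ is the
set of persistent rules. When the run does not reach $\bot$, we use
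fairness in the same form as~\cite{cci}:
\begin{enumerate}[(F1)]
\item no equation is persistent;
\item $\headcp(R_\omega)\subseteq E_\infty$;
\item no side of a persistent rule contains the left-hand side of another
  one (otherwise \inr{Compose} or \inr{Collapse} would remain applicable).
\end{enumerate}

We write $\equiv$ for $=_{E_0,AC,\X}$, and call an equation or a rule
\emph{valid} if its sides are related by $\equiv$. A ground term is
\emph{minimal} if it is the least element of its $\equiv$-class. Subterms
of minimal terms are minimal. No valid decreasing rule applies to a
minimal term, so minimal terms are canonical.

\subsection{Soundness}

\begin{lem}\label{lem:sound}
All members of $E_\infty\cup R_\infty$ are valid. If the run reaches
$\bot$, then $E_0\cup AC\cup\X$ is inconsistent.
\end{lem}
\begin{proof}
We use induction along the run. Rewriting by $R_{\X}$ or by valid rules
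stays within a $\equiv$-class, which covers \inr{Simplify}, \inr{Compose},
\inr{Collapse} and \inr{Deduce}. The cases of \inr{Orient} and
\inr{Bottom} follow from (S2) and (S1).
\end{proof}

From now on, we suppose that the run does not reach $\bot$.

\subsection{Completeness}

We first give a condition under which a set of rules reduces every
canonical term that is not minimal.

\begin{defi}\label{def:sat}
A \emph{system} is a possibly infinite set $S$ of valid ground rules
$l\to r$, where $r\prec l$ and $l$ is a canonical term with a root outside
$\Sigma_{\X}$. We write $\Rightarrow$ for rewriting by $S\cup R_{\X}$, and
call two terms \emph{joinable} if they have a common
$\Rightarrow^*$-reduct.

A rule $l\to r$ of $S$ is \emph{redundant} if $S$ has a smaller rule
$g\to d$ such that $l=C[g]$ and $C[d]$ is joinable with $r$. The other
rules of $S$ are \emph{essential}. The system is \emph{saturated} if
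\begin{enumerate}[(a)]
\item the equations of $E_0$ are joinable;
\item the left-hand side of an essential rule never contains that of
  another essential rule;
\item the critical pairs between essential rules are joinable.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:key}
If $S$ is a saturated system, then every canonical term that is not
minimal contains the left-hand side of an essential rule of $S$.
\end{lem}
\begin{proof}
The relation $\Rightarrow$ is decreasing, so it terminates. We show by
induction on $\prec$ that every ground term $t$ has a unique normal form
$\nf{t}$. By the induction hypothesis, joinable terms below $t$ have the
same normal form. It suffices to show that all one-step reducts of $t$
have the same normal form.

Suppose that $t=D[l]\Rightarrow D[r]$ uses a redundant rule, with $l=C[g]$
as in Definition~\ref{def:sat}. The step $t\Rightarrow D[C[d]]$ uses a
smaller rule, and its result is joinable with $D[r]$, so it leads to the
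same normal form. Since the rules are well-ordered, we need only compare
steps that use essential rules or $R_{\X}$.

\smallskip\noindent
\emph{Case 1: the root of $t$ is in $\Sigma_{\X}$.} Let $p=\pure{t}$. The
aliens of $t$ are smaller than $t$, so we may put $x\theta=\nf{(x\rho)}$
for each variable $x$ of $p$. Consider a step $t\Rightarrow t'$. If it
takes place within an alien, then $t'\Rightarrow^*p\theta$. Otherwise it
uses $R_{\X}$, so $t'=q\rho$ for a pure term $q=_{\X}p$ with no new
variable, and $t'\Rightarrow^*q\theta$. By~\eqref{eq:inst}, we get
$t'\Rightarrow^*\canX(p\theta)$ in both cases, and this term does not
depend on $t'$.

\smallskip\noindent
\emph{Case 2: $t=f(t_1,\ldots,t_n)$ with $f\notin\Sigma_{\X}$.} No root
step uses $R_{\X}$. We join the results of any two steps.
\begin{itemize}
\item \emph{Two inner steps.} Both results rewrite to
  $f(\nf{t_1},\ldots,\nf{t_n})$.
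\item \emph{A root step $l\cdot w\Rightarrow r\cdot w$ and an inner step.}
  The inner step cannot rewrite an argument of $l$, by (b) and because
  $l$ is canonical. So its result is $l\cdot w'$ with $w\Rightarrow w'$,
  and both results rewrite to $r\cdot w'$.
\item \emph{Two root steps, by $l\to r$ and $l'\to r'$.} If the rules are
  equal, so are the results. Otherwise, by (b), $f$ is AC, and
  $l=m\cdot v$ and $l'=m\cdot v'$ with $m=\gcd(l,l')$ and $v,v'$ nonempty.
  Then $t=m\cdot v\cdot v'\cdot z$, and the results are
  $r\cdot v'\cdot z$ and $r'\cdot v\cdot z$. If $m=\varepsilon$, both
  rewrite to $r\cdot r'\cdot z$. If not, they are joinable by (c).
\end{itemize}

Normal forms are thus unique, and having the same normal form is a
congruence. This congruence contains the ground instances of \X, and it
contains $E_0$ by (a), so it contains $\equiv$. Hence the minimal term of a
class is its only irreducible term. A canonical term that is not minimal
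is therefore reducible by a rule of $S$. The smallest rule of $S$ that
applies to it is essential.
\end{proof}

Our first application of Lemma~\ref{lem:key} is to the set of all rules
that occur in the run.

\begin{lem}\label{lem:run}
The set $R_\infty$ is a saturated system, and its essential rules are
persistent.
\end{lem}
\begin{proof}
The rules created by \inr{Orient} are decreasing, and their left-hand
sides are aliens of canonical terms. \inr{Compose} only decreases
right-hand sides. With Lemma~\ref{lem:sound}, this shows that $R_\infty$
is a system.

Next, every equation $s\approx t$ of $E_\infty$ is joinable, by induction
on the pair $(s,t)$ ordered componentwise. Indeed, by (F1), some inference
removes it. If this is \inr{Trivial}, there is nothing to prove. If it is
\inr{Simplify}, the equation rewrites to a smaller one in $E_\infty$. If
it is \inr{Orient}, the new rules rewrite $s$ to $\pure{s}\sigma\rho$ and
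$t$ to $\pure{t}\sigma\rho$, and these terms are joinable by (S2)
and~\eqref{eq:inst}. In particular, (a) holds.

A rule $l\to r$ that is not persistent is removed by \inr{Compose} or by
\inr{Collapse}. In the first case, the smaller rule $l\to r'$ makes it
redundant, since $r\Rightarrow^*r'$. In the second case, $l=C[g]$ for a
smaller rule $g\to d$, and $C[d]\Rightarrow^*l'$ with
$l'\approx r\in E_\infty$. This equation is joinable, so $l\to r$ is again
redundant. Essential rules are thus persistent, and (b) and (c) follow
from (F3) and (F2).
\end{proof}

\begin{thm}\label{thm:complete}
For every ground term $s$, the only $\rsa_{R_\omega}$-normal form of
$\can(s)$ is the minimal term in the class of $s$.
\end{thm}
\begin{proof}
A normal form exists because $\rsa_{R_\omega}$ is decreasing. Any such
term is canonical, lies in the class of $s$, and contains no persistent
left-hand side. By Lemmas~\ref{lem:key} and~\ref{lem:run}, it is minimal.
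\end{proof}

\begin{cor}\label{cor:consistent}
The set $E_0\cup AC\cup\X$ is consistent.
\end{cor}
\begin{proof}
The ground terms modulo $\equiv$ form a model, which suffices unless there
is just one minimal term $e$. In that case, let $f\in\Sigma_{\X}$. The
aliens of $\can(f(e,\ldots,e))$ are aliens of $e$, so this term is
$R_\omega$-irreducible, and it equals $e$ by Theorem~\ref{thm:complete}.
Hence $f(\pure{e},\ldots,\pure{e})=_{\X}\pure{e}$. Now take the pure terms
modulo $=_{\X}$, where distinct variables are distinct elements, and
interpret every symbol outside $\Sigma_{\X}$ by the constant function with
value $\pure{e}$. This algebra satisfies \X{} and AC. It also satisfies
$E_0$, since all ground terms have the value $\pure{e}$.
\end{proof}

\subsection{Termination}

A second application of Lemma~\ref{lem:key} locates the persistent
left-hand sides. We then use Dickson's lemma~\cite{dickson}: a subset of
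$\mathbb{N}^k$ whose members are pairwise incomparable in the
componentwise order is finite.

\begin{lem}\label{lem:finite}
The set $R_\omega$ is finite.
\end{lem}
\begin{proof}
By (F3) and Theorem~\ref{thm:complete}, the right-hand side of a
persistent rule and the proper subterms of its left-hand side are minimal.
By the same theorem, $R_\omega$ joins the equations of $E_0$. Since $E_0$
is finite, some finite subset $F\subseteq R_\omega$ already does so.

Let $A$ be the set of minimal terms contained in the sides of the rules of
$F$. It is finite and closed under subterms. For each of the finitely many
symbols $f$ at the root of a left-hand side of $F$, let
\[
B_f=A\cup\{\,f(a_1,\ldots,a_n)\mid a_1,\ldots,a_n\in A\,\}.
\]
If $f$ is AC, we allow every $n\geq2$, so that $B_f$ is closed under
products. Define
\[
G=\bigcup\nolimits_f\,
  \{\,l\to r\mid l,r\in B_f,~~l\equiv r,~~r\prec l\,\}.
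\]
A term of $B_f$ that is not minimal has root $f$ and arguments in $A$, and
is therefore canonical. So $G$ is a system. It includes $F$, so it
satisfies (a).

Suppose that a rule $l\to r$ of $G$ applies to a term $t\in B_f$. Then $t$
is not minimal but its arguments are, so the step is a root step
$l\cdot w\Rightarrow r\cdot w$. As $l$ has root $f$, we have $r\in B_f$,
and hence $r\cdot w\in B_f$. Any two one-step reducts of $t$ are thus
equivalent members of $B_f$. They are either equal or the two sides of a
rule of $G$, so \emph{they are joinable}. This gives (c), because a
critical pair of $G$ consists of two one-step reducts of a term of some
$B_f$. It also gives (b): if the left-hand side of one rule contains that
of another, then the larger of the two rules is redundant. So $G$ is
saturated.

Now let $l$ be a persistent left-hand side. It is canonical and not
minimal, so by Lemma~\ref{lem:key} it contains a left-hand side $g$ of
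$G$. The proper subterms of $l$ are minimal and $g$ is not. Hence $l=g$,
and $l$ lies in some $B_f$. If $f$ is uninterpreted, then $B_f$ is finite.
If $f$ is AC, the persistent left-hand sides in $B_f$ are products over
the finite set $A$, and none divides another by (F3). By Dickson's lemma,
there are finitely many of them. Finally, by (F3) again, a persistent rule
is determined by its left-hand side.
\end{proof}

\begin{thm}\label{thm:terminate}
The run is finite.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:finite}, we have $R_\omega\subseteq R_n$ from some point
on. By strong fairness and Theorem~\ref{thm:complete}, \inr{Orient} is
then applied only to equations with minimal sides. It adds no rule, since
the left-hand side would be a subterm of a minimal term. So the finite set
$R_n$ changes only by losing a rule or by decreasing a right-hand side,
and it is eventually constant. After that, \inr{Deduce} is applied
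finitely often. Each remaining inference removes an equation or decreases
one of its sides, and this cannot go on forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the run reaches $\bot$, then it is finite, and $E_0\cup AC\cup\X$ is
inconsistent by Lemma~\ref{lem:sound}. Otherwise, this set is consistent
by Corollary~\ref{cor:consistent}, and the run is finite by
Theorem~\ref{thm:terminate}. By (F1), its last configuration is
$\conf{\emptyset}{R_\omega}$. Two terms are related by $\equiv$ exactly
when their classes have the same minimal term, so
Theorem~\ref{thm:complete} gives the required equivalence.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have proved the correctness of \ACX{} from one lemma on saturated
systems. The rules generated by a run are saturated because the run is
fair, and this gives completeness. The valid flat rules over a suitable
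finite set of minimal terms are saturated by construction, and this gives
termination. The proof does not assume that the global canonizer decides
equality modulo $AC\cup\X$: that fact is the case $E_0=\emptyset$ of
Theorem~\ref{thm:main}.

\end{document}
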